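\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\sO{\mathcal O}
\def\sA{\mathcal A}
\def\sB{\mathcal B}
\def\sF{\mathcal F}
\def\sG{\mathcal G}
\def\sX{\mathcal X}
\def\sY{\mathcal Y}
\def\Pu{\mathrm{Pu}}
\def\lau#1{(\!(#1)\!)}
\DeclareMathOperator{\dd}{dd}
\DeclareMathOperator{\Spec}{Spec}

\title{The $C_1$ property for henselian fields}
\author{Claude}
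\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a henselian valued field, with arbitrary value group, whose residue field has characteristic zero and is algebraically closed or pseudo algebraically closed. We prove the Lang--Manin--Koll\'ar conjecture for $K$: if $K$ is $C_1$, then every smooth projective rationally connected $K$-variety has a rational point. We do this by determining exactly when $K$ is $C_1$. The answer covers all Hahn series fields $\C\lau{t^\Gamma}$ and all algebraic extensions of $\C\lau{t_1}\dotsb\lau{t_n}$. It shows that Ax's products of norm forms are the only obstruction beyond cohomological dimension, and it produces $C_1$ fields whose value group is not divisible and whose residue field is not algebraically closed. For an arbitrary residue field of characteristic zero, we also determine when $K$ is $C_i$ for some $i$.
\end{abstract}

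\maketitle
\tableofcontents

\section{Introduction}

Our aim is to classify the $C_1$ fields in a large class of henselian fields, and to prove that rationally connected varieties have rational points over all of them.

\subsection{The $C_1$ conjecture}

A field $F$ is $C_i$ if every form of degree $d$ in more than $d^i$ variables over $F$ has a nontrivial zero \cite{Lang}. The least such integer $i$ is the \emph{Diophantine dimension} $\dd(F)$, which may be infinite. A field of characteristic zero is \emph{geometrically $C_1$} if every smooth projective geometrically rationally connected variety over it has a rational point. Hogadi and Xu proved that such fields are $C_1$ \cite[Corollary 1.5]{HX}. The \emph{$C_1$ conjecture} of Lang, Manin, and Koll\'ar is the converse.

The conjecture holds for function fields of complex curves \cite{GHS}, for $\C\lau t$ \cite[Th\'eor\`eme 7.5]{CT}, and, by recent work of Wu, for nonreal function fields of real curves \cite{Wu}. It holds trivially for pseudo algebraically closed (PAC) fields, over which every geometrically integral variety has a rational point.

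For valued fields of arbitrary rank, the best result known to us is due to Kartas: a henselian field with residue characteristic zero and \emph{divisible} value group is geometrically $C_1$ if and only if its residue field is \cite[Theorem 1.1.1]{Kartas}. Without divisibility there is a new difficulty, discovered by Ax \cite{Ax1,Ax2}: a henselian field with residue field $\C$ can have cohomological dimension $1$ without being $C_1$, or even $C_i$ for any $i$. Chipchakov \cite{Chipchakov} and Chipchakov--Paunov \cite{CP} have given further examples of this kind. To treat all value groups, one must find exactly where Ax's phenomenon stops.

\subsection{Henselian $C_1$ fields}

For a field $F$, let $P(F)$ be the set of primes dividing the degree of some finite extension of $F$. For an ordered abelian group $\Gamma$ and a prime $\ell$, let
\[
r_\ell(\Gamma)=\dim_{\F_\ell}\Gamma/\ell\Gamma,\qquad P(\Gamma)=\{\ell \mid r_\ell(\Gamma)\neq 0\}.
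\]

\begin{theorem}\label{thm:main}
Let $K$ be a henselian valued field with value group $\Gamma$, whose residue field $k$ is a PAC field of characteristic zero, for example an algebraically closed one. The following are equivalent:
\begin{enumerate}
\item[(a)] $K$ is $C_1$.
\item[(b)] $K$ is geometrically $C_1$.
\item[(c)] The following two conditions hold:
\begin{enumerate}
\item[(c1)] $r_\ell(\Gamma)\leq 1$ for every prime $\ell$, and $P(k)\cap P(\Gamma)=\emptyset$;
\item[(c2)] if $\Delta\subset\Gamma$ is a convex subgroup and $\Gamma/\Delta$ is not divisible, then $P(k)\cup P(\Delta)$ has at most one element.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (c1) is the familiar criterion for $K$ to have cohomological dimension $\leq 1$, although we will not use this. The necessity of (c2) is Ax's argument. The new content is the implication (c) $\Rightarrow$ (b). As far as we know, even (c) $\Rightarrow$ (a) is new.

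\subsection{Examples}\label{sub:examples}

Let $U$ and $V$ be disjoint nonempty sets of primes, and let
\[
K(U,V)=\bigcup_{m,n}\C\lau{x^{1/m}}\lau{y^{1/n}},
\]
where $m$ has no prime factor in $U$ and $n$ has none in $V$. This field has cohomological dimension $1$, and Theorem~\ref{thm:main} says that it is $C_1$ if and only if $U$ is a singleton.
\begin{itemize}
\item The field $K(\{2,3\},\{5\})$ is essentially the example of \cite{Ax1}. It carries the anisotropic quintic form $\sum_{j=0}^4y^j(X_j^2-xY_j^2)(X_j^3-xY_j^3)$ in $10$ variables.
\item The field $K(\{5\},\{2,3\})$ is $C_1$. It has the same absolute Galois group and residue field as the previous one, and the same value group if the order is ignored.
\item The field $K(\{2\},\{3\})$ is $C_1$. Its $y$-adic valuation has a nondivisible value group and a residue field that is not algebraically closed, so neither \cite{Kartas} nor \cite{CT} applies.
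\end{itemize}
There is also a consequence for $q$-adic fields with $q$ large (Corollary~\ref{cor:padic}).

\subsection{Higher Diophantine dimension}

Set $r(\Gamma)=\sup_\ell r_\ell(\Gamma)$ and
\[
\rho(\Gamma)=\sup\sum_{j=1}^m r(\Delta_j/\Delta_{j-1}),
\]
where the supremum runs over all finite chains $0=\Delta_0\subset\dotsb\subset\Delta_m=\Gamma$ of convex subgroups. Our second result shows that this invariant accounts for all the ways in which a value group can make the Diophantine dimension infinite.

\begin{theorem}\label{thm:finite}
Let $K$ be a henselian valued field with value group $\Gamma$ and residue field $k$ of characteristic zero. Then
\[
\max\bigl(\dd(k),\tfrac12\rho(\Gamma)\bigr)\leq \dd(K)\leq \dd(k)+\rho(\Gamma)+1.
\]
In particular, $\dd(K)$ is finite if and only if $\dd(k)$ and $\rho(\Gamma)$ are. If $k$ is PAC, the term $+1$ can be omitted.
\end{theorem}

For $k=\C$ this reads $\rho(\Gamma)/2\leq\dd(K)\leq\rho(\Gamma)$. The upper bound is attained by iterated Laurent series fields, and the lower bound by $K(\{2\},\{3\})$.

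\subsection{Euler characteristics in earlier work}

The use of coherent Euler characteristics to produce points over henselian fields is not new. Esnault, Levine, and Wittenberg showed that the index of a smooth proper variety over $\C\lau t$ divides its Euler characteristic \cite{ELW}. Wittenberg studied this divisibility as a property of fields, the \emph{strong $C_1^0$ property}, and showed that it passes to fields of Puiseux series \cite[Proposition 7.4]{Wittenberg}. Gambardella and Kartas extended that transfer to tame fields with divisible value group \cite{GK}.

In another direction, Kesteloot and Nicaise applied the Woods Hole trace formula to the monodromy action on a semistable model of a variety over $\C\lau t$ with trivial coherent cohomology \cite{KN}. Our main step combines the two ideas. We evaluate the trace of monodromy in characteristic $p$, so that it detects a fixed point which is moreover \emph{rational} over the residue field.

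\subsection{PAC vs.\ general residue fields}

We do not prove the $C_1$ conjecture for all fields, nor for all henselian fields. In residue characteristic zero, we show that it passes from $k$ to $K$ with one possible exception: $P(k)=\{p\}$, and some smooth projective $k$-variety with Euler characteristic prime to $p$ has no rational point (Corollary~\ref{cor:transfer}). We leave this case open. Positive residue characteristic is beyond our method, which uses resolution of singularities and Koll\'ar's torsion-freeness theorem.

\subsection{Summary of the proof}

Suppose that (c) holds and that $\Gamma$ is not divisible. The proof of (b) has three steps.
\begin{enumerate}
\item \emph{Reduction to rank one (Sections \ref{sec:prelim} and \ref{sec:C1}).} Apart from a case covered by \cite{GHS}, $K$ is elementarily equivalent to a field of Puiseux series over a field $F$ with $P(F)=\{p\}$, whose exponents lie in a subring of $\Q$ containing $1/p$.
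\item \emph{A fixed point theorem (Section \ref{sec:fixed}).} The missing denominators give an action of $\mu_N$, with $N$ prime to $p$, on the special fiber of a model of our variety. Its Lefschetz number is $1$ in $\overline\F_p$, and this forces an $F$-rational fixed point.
\item \emph{Lifting (Section \ref{sec:puiseux}).} Such a point yields an arc whose exponents have only the permitted denominators.
\end{enumerate}
Section~\ref{sec:forms} constructs anisotropic forms from norm forms and is independent of Sections~\ref{sec:fixed} and~\ref{sec:puiseux}. Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite}.

\subsection{Standing assumptions}

All fields of definition, including residue fields, have characteristic zero, except in Corollary~\ref{cor:padic}. Valuations have arbitrary rank and may be trivial. We write $F\equiv F'$ for elementary equivalence. A smooth projective $F$-scheme $X$ is \emph{$\sO$-acyclic} if $H^0(X,\sO)=F$ and $H^i(X,\sO)=0$ for $i>0$. Geometrically rationally connected varieties are $\sO$-acyclic, by \cite[IV.3.8]{KollarBook} and Hodge symmetry.

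\section{Preliminaries}\label{sec:prelim}

\subsection{Coarsenings}

Let $K$ be a henselian field with value group $\Gamma$ and residue field $k$. A convex subgroup $\Delta\subset\Gamma$ determines a coarser valuation on $K$ with value group $\Gamma/\Delta$, whose residue field we denote by $K_\Delta$. Thus $K_0=k$ and $K_\Gamma=K$. If $\Delta'\subset\Delta$ are convex, then $K_\Delta$ has a henselian valuation with value group $\Delta/\Delta'$ and residue field $K_{\Delta'}$ \cite[\S2.3 and Corollary 4.1.4]{EP}.

\begin{lemma}\label{lem:coarsening}
For every convex subgroup $\Delta\subset\Gamma$ and every prime $\ell$, we have
\[
r_\ell(\Gamma)=r_\ell(\Delta)+r_\ell(\Gamma/\Delta)\quad\text{and}\quad P(K_\Delta)=P(k)\cup P(\Delta).
\]
\end{lemma}

\begin{proof}
The first formula holds because $\Gamma/\Delta$ is torsion-free. As the residue characteristic is zero, the degree of a finite extension of $K_\Delta$ is the product of its residue degree and its ramification index. If $\ell$ divides the ramification index, the larger value group contains some $\gamma\notin\Delta$ with $\ell\gamma\in\Delta$, and then $\ell\gamma\notin\ell\Delta$. Hence $P(K_\Delta)\subset P(k)\cup P(\Delta)$. Conversely, finite extensions of $k$ lift to extensions of $K_\Delta$ of the same degree, and an $\ell$th root of an element whose value is not in $\ell\Delta$ has degree $\ell$.
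\end{proof}

\subsection{Elementary equivalence}

We use two classical theorems.
\begin{itemize}
\item (Ax--Kochen--Ershov \cite[Theorem 5.1]{vdD}) Henselian fields of residue characteristic zero with elementarily equivalent residue fields and elementarily equivalent value groups are elementarily equivalent.
\item (Robinson--Zakon \cite{RZ}, Conrad \cite{Conrad}) Call an ordered abelian group \emph{regular} if its quotient by every nonzero convex subgroup is divisible. A discrete regular group is elementarily equivalent to $\Z$. Two nonzero dense regular groups with the same finite invariants $r_\ell$ are elementarily equivalent.
\end{itemize}

Let $S$ be a set of primes. An \emph{$S$-number} is a positive integer whose prime factors lie in $S$. We set
\[
\Pu_S(k)=\bigcup_{n}k(t^{1/n})^h,
\]
where $n$ runs over the $S$-numbers and $h$ denotes henselization for the $t$-adic valuation. This is a henselian field with residue field $k$ and value group $\Z[S^{-1}]$.

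\begin{lemma}\label{lem:regular}
Let $K$ be a henselian field with residue field $k$ and nonzero regular value group $\Gamma$.
\begin{enumerate}
\item If $r(\Gamma)\leq 1$ and the complement $S$ of $P(\Gamma)$ is nonempty, then $K\equiv\Pu_S(k)$.
\item If $1\leq r(\Gamma)<\infty$, then $K$ is elementarily equivalent to a field of transcendence degree $r(\Gamma)$ over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\Gamma$ is divisible by some prime, hence dense. It has the same invariants as $\Z[S^{-1}]$, so the two theorems above apply.

(2) If $\Gamma$ is discrete, then $K\equiv k(t)^h$. Otherwise put $r=r(\Gamma)$. For $1\leq j\leq r$, let $A_j\subset\Q$ be generated by $1/\ell$ for all primes $\ell$, and by all powers of $1/\ell$ when $r_\ell(\Gamma)<j$. Embed $A=\bigoplus_jA_j$ in $\R$. Then $A$ is dense and regular with the same invariants as $\Gamma$. Give $k(t_1,\dotsc,t_r)$ the monomial valuation with value group $\Z^r\subset A$, adjoin compatible powers $t_j^a$ for $a\in A_j$, and henselize. The result has value group $A$ and residue field $k$.
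\end{proof}

\begin{lemma}\label{lem:elementary}
Consider one of the following classes of smooth projective schemes: the geometrically rationally connected ones, the $\sO$-acyclic ones, or those whose Euler characteristic $\chi(\sO)$ is prime to a given prime $p$. If every member of the class over $F$ has a rational point and $F'\equiv F$, then the same is true over $F'$.
\end{lemma}

\begin{proof}
Fix a projective space and a Hilbert polynomial. The corresponding Hilbert scheme over $\Q$ has an open subscheme $H$ parametrizing the members of the class. This follows from \cite[IV.3.11]{KollarBook}, from semicontinuity, and from the constancy of $\chi(\sO)$, respectively. If $\mathcal U\to H$ is the universal family, the surjectivity of $\mathcal U(F)\to H(F)$ is expressed by a first-order sentence. (The first case is also in \cite[\S3]{Kartas}.)
\end{proof}

\section{Anisotropic forms}\label{sec:forms}

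\subsection{Norm forms and valuations}

Let $\nu_F(d)\in\{1,2,\dotsc,\infty\}$ be the supremum of the numbers of variables of anisotropic forms of degree $d$ over $F$. The following constructions go back to \cite{Lang,Ax2}.

\begin{lemma}\label{lem:nu}
Let $F$ be a field and $d,e\geq 1$.
\begin{enumerate}
\item If $F$ has an extension of degree $d$, then $\nu_F(d)\geq d$.
\item $\nu_F(de)\geq\nu_F(d)\nu_F(e)$ and $\nu_F(d+e)\geq\min(\nu_F(d),\nu_F(e))$.
\item If $F$ has a valuation $v$ with residue field $k$ and value group $\Gamma$, then $\nu_F(d)\geq\nu_k(d)\cdot\lvert\Gamma/d\Gamma\rvert$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the norm form. For (2), substitute copies of one form in disjoint sets of variables into the other, or multiply two forms in the same variables. For (3), let $f$ be a lift to the valuation ring of an anisotropic form of degree $d$ over $k$. Then $v(f(x))=d\min_iv(x_i)$ for all $x\neq 0$. If the values of $t_1,\dotsc,t_m\in F^\times$ are distinct modulo $d\Gamma$, the nonzero terms of $\sum_jt_jf(x^{(j)})$ have distinct values, so this form is anisotropic.
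\end{proof}

Note that $\lvert\Gamma/\ell^a\Gamma\rvert=\ell^{ar_\ell(\Gamma)}$, since $\Gamma$ is torsion-free.

\begin{proposition}\label{prop:necessary}
Let $K$ be a henselian field with value group $\Gamma$ and any residue field $k$. If $K$ is $C_1$, then conditions \textup{(c1)} and \textup{(c2)} hold.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:nu} throughout. If $r_\ell(\Gamma)\geq 2$, then $\nu_K(\ell)\geq\ell^2$. If $\ell\in P(\Gamma)$ divides the degree $d$ of an extension of $k$, then $\nu_K(d)\geq d\ell$. This proves (c1).

Suppose that $\ell\in P(\Gamma/\Delta)$ and that $P(k)\cup P(\Delta)=P(K_\Delta)$ contains two primes. Then $K_\Delta$ has a finite Galois extension whose degree is not a prime power. The fixed fields of the Sylow subgroups have degrees $>1$ with greatest common divisor $1$. Every large integer $d$ is a sum of these degrees, and hence satisfies $\nu_{K_\Delta}(d)\geq 2$. Taking $d$ to be a large power of $\ell$, we get $\nu_K(d)\geq 2d$. This proves (c2).
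\end{proof}

\subsection{From two primes to all primes}

This subsection is only needed for Theorem~\ref{thm:finite}. Set
\[
\delta_\ell(F)=\sup_{a\geq 1}\frac{\log\nu_F(\ell^a)}{\log\ell^a},\qquad \sigma(F)=\sup_{p\neq q}\bigl(\delta_p(F)+\delta_q(F)\bigr),
\]
where $\ell,p,q$ are primes. Clearly $\sigma(F)\leq 2\dd(F)$.

\begin{lemma}\label{lem:two-primes}
If $p\neq q$, then $\delta_\ell(F)\geq\min(\delta_p(F),\delta_q(F))$ for every prime $\ell$.
\end{lemma}

\begin{proof}
Let $0<\gamma<\min(\delta_p(F),\delta_q(F))$. By supermultiplicativity, there are a power $e>1$ of $p$ and a power $e'>1$ of $q$ with $\nu_F(e)\geq(3e)^\gamma$ and $\nu_F(e')\geq(3e')^\gamma$. Put $d_0=3ee'$. It suffices to prove that $\nu_F(d)\geq(d/d_0)^\gamma$ for all $d$, which we do by induction. This is trivial for $d\leq d_0$.

For $d>d_0$, the interval $[d/3,d/3+ee')$ contains a multiple $ce$ of $e$ that is congruent to $d$ modulo $e'$. Thus $d=ce+c'e'$ with $ce,c'e'\geq d/3$, and Lemma~\ref{lem:nu}(2) gives
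\[
\nu_F(d)\geq\min\bigl(\nu_F(c)\nu_F(e),\nu_F(c')\nu_F(e')\bigr)\geq\min(3ce/d_0,3c'e'/d_0)^\gamma\geq(d/d_0)^\gamma.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sigma}
If $K$ is a valued field with residue field $k$ and value group $\Gamma$, then $\sigma(K)\geq\sigma(k)+r(\Gamma)$.
\end{proposition}

\begin{proof}
Fix a prime $\ell$. If $\ell\notin\{p,q\}$, Lemma~\ref{lem:two-primes} allows us to replace the smaller term of $\delta_p(k)+\delta_q(k)$ by $\delta_\ell(k)$ without decreasing the sum. Hence $\sigma(k)=\sup_{q\neq\ell}(\delta_\ell(k)+\delta_q(k))$. By Lemma~\ref{lem:nu}(3), $\delta_\ell(K)\geq\delta_\ell(k)+r_\ell(\Gamma)$ and $\delta_q(K)\geq\delta_q(k)$. Therefore $\sigma(K)\geq\sigma(k)+r_\ell(\Gamma)$.
\end{proof}

\section{Rational fixed points}\label{sec:fixed}

\subsection{Euler characteristics modulo $p$}

The following is a mod $p$ form of the strong $C_1^0$ property of \cite{Wittenberg}.

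\begin{definition}
Let $p$ be a prime. A field $k$ is a \emph{$\chi_p$-field} if every smooth projective $k$-scheme $Z$ such that $\chi(Z,\sO)$ is prime to $p$ has a $k$-point.
\end{definition}

By Lemma~\ref{lem:elementary}, this property is invariant under elementary equivalence.

\begin{example}\label{ex:PAC}
A PAC field $k$ with $P(k)\subset\{p\}$ is a $\chi_p$-field. Indeed, a connected smooth projective $Z$ without $k$-points is not geometrically connected. Thus $H^0(Z,\sO)$ is a field of degree divisible by $p$, and each $H^i(Z,\sO)$ is a vector space over it.
\end{example}

\begin{example}\label{ex:ELW}
If $k$ is algebraically closed and $S$ consists of all primes except $p$, then $\Pu_S(k)$ is a $\chi_p$-field. After replacing $t$ by one of its roots, we may assume that a given $Z$ is defined over $k(t)^h$. By \cite{ELW}, the greatest common divisor of the degrees of its closed points over $k(t)^h$ divides $\chi(Z,\sO)$. If the latter is prime to $p$, there is a closed point of degree $e$ prime to $p$. Its residue field is $k(t^{1/e})^h\subset\Pu_S(k)$.
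\end{example}

\begin{lemma}\label{lem:devissage}
Let $k$ be a $\chi_p$-field and $Z$ a projective $k$-scheme with $Z(k)=\emptyset$. Then $p$ divides $\chi(Z,\sF)$ for every coherent sheaf $\sF$.
\end{lemma}

\begin{proof}
We use induction on the dimension of the support. By d\'evissage, we may assume that $\sF=\sO_W$ with $W\subset Z$ integral. Let $f\colon W'\to W$ be a projective resolution. Then $W'(k)=\emptyset$, so $p$ divides $\chi(W',\sO)$. The cone of $\sO_W\to Rf_*\sO_{W'}$ is supported in lower dimension, whence the result.
\end{proof}

\subsection{Graded algebras}

The next proposition is a fixed point theorem for $\mu_N$, stated in terms of gradings. Its proof is the usual argument for the concentration theorem in equivariant $K$-theory (cf.\ \cite{Thomason}), carried out with coefficients in $\overline\F_p$.

\begin{proposition}\label{prop:fixed}
Let $k$ be a $\chi_p$-field, $N\geq 1$ an integer prime to $p$, and $\zeta\in\overline\F_p$ a primitive $N$th root of unity. Let $Z$ be a projective $k$-scheme and $\sA=\bigoplus_{j\in\Z/N}\sA_j$ a coherent commutative $\Z/N$-graded $\sO_Z$-algebra such that
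\[
\sum_{j\in\Z/N}\chi(Z,\sA_j)\zeta^j\neq 0\quad\text{in }\overline\F_p.
\]
Then there exist $x\in Z(k)$ and a homomorphism of $\sO_{Z,x}$-algebras $\phi\colon\sA_x\to\kappa(x)=k$ that vanishes in all degrees $j\neq 0$.
\end{proposition}

\begin{proof}
For a coherent graded $\sA$-module $\sF$, put $\lambda(\sF)=\sum_j\chi(Z,\sF_j)\zeta^j$. This is additive in exact sequences, and shifting the grading by $j$ multiplies it by $\zeta^{j}$. Assume that no pair $(x,\phi)$ exists. We will prove, by noetherian induction on a closed subset $W\subset Z$, that $\lambda$ vanishes on all modules supported in $W$. Taking $W=Z$ and $\sF=\sA$ then gives a contradiction.

Let $\eta$ be a generic point of $W$ and let $\sF$ be supported in $W$. If $\sF_\eta=0$, then $\lambda(\sF)=0$ by the induction hypothesis. Every graded submodule of $\sF_\eta$ is the stalk of a coherent graded submodule of $\sF$, namely its preimage. Applying this to the graph of an isomorphism $\sF_\eta\simeq\sG_\eta$, we see that $\lambda(\sF)$ depends only on the graded module $\sF_\eta$. This module has finite length, so by additivity we may assume that it is simple as a graded module.

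Up to a shift, $\sF_\eta$ is then isomorphic to $\sA_\eta/\mathfrak m$, where $\mathfrak m$ is maximal among proper graded ideals. By Nakayama's lemma, $\mathfrak m$ contains the image of the maximal ideal of $\sO_{Z,\eta}$. Let $\sB$ be the image of $\sA$ in the pushforward of $\sA_\eta/\mathfrak m$ along $\Spec\kappa(\eta)\to Z$. It is a graded quotient algebra of $\sA$, supported in $W$, with stalk $\sA_\eta/\mathfrak m$ at $\eta$. It remains to show that $\lambda(\sB)=0$.

Suppose that $\sB_\eta$ has a nonzero homogeneous element of degree $j\neq 0$. This element is a unit, so $\sB_\eta$ is isomorphic to its shift by $j$. Hence $(1-\zeta^j)\lambda(\sB)=0$, and $\lambda(\sB)=0$.

Otherwise $\sB=\sB_0$. A $k$-point of the projective scheme $\Spec_Z\sB$ would then be a pair $(x,\phi)$, so there is none. By Lemma~\ref{lem:devissage}, $p$ divides $\chi(Z,\sB)$, and again $\lambda(\sB)=0$.
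\end{proof}

\section{Rational points over Puiseux fields}\label{sec:puiseux}

Part (2) of the following proposition is essentially \cite[Proposition 7.4]{Wittenberg}. We include it because it requires no additional argument.

\begin{proposition}\label{prop:puiseux}
Let $k$ be a $\chi_p$-field, $S$ a set of primes containing $p$, and $X$ a smooth projective scheme over $\Pu_S(k)$. Then $X$ has a rational point in each of the following cases:
\begin{enumerate}
\item $X$ is $\sO$-acyclic;
\item $S$ is the set of all primes and $\chi(X,\sO)$ is prime to $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X$ is connected. Replacing $t$ by $t^{1/n}$ for an $S$-number $n$, we may also assume that $X$ is defined over $k(t)^h$. It is then defined over the function field of a smooth affine curve $B$, on which $t$ is a regular function with a single zero $b$, simple and $k$-rational. By resolution of singularities, $X$ has a flat projective model $\sX\to B$, smooth over $k$, such that the fiber $D=\operatorname{div}(t)$ is supported on a strict normal crossings divisor.

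Let $n$ be a common multiple of the multiplicities of $D$. Write $n=n_0N$, where $n_0$ is an $S$-number and $N$ has no prime factor in $S$. In particular, $N$ is prime to $p$.

\emph{Step 1: the cyclic cover.} Let $B'\to B$ be the cover $s^n=t$. It is a smooth curve, and $s$ is a uniformizer at its unique point above $b$. Let $\sY$ be the normalization of $\sX\times_BB'$, with projections $\pi\colon\sY\to\sX$ and $f\colon\sY\to B'$. By \cite[\S3]{EV},
\[
\pi_*\sO_\sY=\bigoplus_{i=0}^{n-1}s^i\,\sO_\sX(\lfloor iD/n\rfloor).
\]
We grade this algebra by $i$ modulo $N$. Then $\sA=\pi_*\sO_\sY/(s)$ is a coherent $\Z/N$-graded $\sO_D$-algebra, whose relative spectrum is the fiber $Y$ of $f$ at $s=0$.

We claim that $\sA$ satisfies the hypothesis of Proposition~\ref{prop:fixed}. In case (2) we have $N=1$, and $\chi(Y,\sO)=\chi(X,\sO)$ because $f$ is flat.

Consider case (1). The variety $\sY$ is a normal finite cover of a smooth variety, branched along a normal crossings divisor, so it has rational singularities \cite{Viehweg}. If $\tilde f\colon\tilde\sY\to B'$ is obtained from a projective resolution of $\sY$, we therefore have $R^if_*\sO=R^i\tilde f_*\sO$. Koll\'ar's theorem \cite[Theorem 2.1]{Kollar}, applied to a compactification, says that the sheaves $R^j\tilde f_*\omega_{\tilde\sY}$ are torsion-free. Since $B'$ is a smooth curve, they are locally free, and by relative duality so are the sheaves $R^i\tilde f_*\sO$. Hence the formation of $R^if_*\sO$ commutes with base change. As the generic fiber of $f$ is $\sO$-acyclic, the cohomology $H^*(D,\sA)=H^*(Y,\sO)$ is spanned by $1\in H^0(D,\sA_0)$. Thus $\sum_j\chi(D,\sA_j)\zeta^j=1$, which proves the claim.

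We obtain a point $x\in D(k)$ and a homomorphism of $\sO_{\sX,x}$-algebras
\[
\phi\colon(\pi_*\sO_\sY)_x\to k
\]
that kills the homogeneous elements of nonzero degree.

\emph{Step 2: the local equation at $x$.} Choose regular parameters $z_1,\dotsc,z_d$ at $x$ such that
\[
t=u\,z_1^{m_1}\dotsm z_r^{m_r},
\]
where $u$ is a unit, $r\geq 1$, and $m_a\geq 1$. Let $g=\gcd(m_1,\dotsc,m_r)$, which divides $n$. The rational function
\[
\theta=s^{n/g}z_1^{-m_1/g}\dotsm z_r^{-m_r/g}
\]
satisfies $\theta^g=u$. By normality it belongs to $(\pi_*\sO_\sY)_x$, where it is a homogeneous unit of degree $n/g$. In particular, $c=\phi(\theta)$ is nonzero, so $N$ divides $n/g$. We conclude that
\[
g\text{ divides }n_0\quad\text{and}\quad u(x)=c^g\text{ with }c\in k^\times.
\]

\emph{Step 3: the arc.} In the completed local ring $k[[z_1,\dotsc,z_d]]$, the unit $u/u(x)$ has an $m_1$th root. Absorbing it into $z_1$, we get $t=c^gz_1^{m_1}\dotsm z_r^{m_r}$.

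Choose integers $h_a$ with $\sum_ah_am_a=g$. Since $g$ is an $S$-number, the equation $\sum_am_a\alpha_a=1$ has the solution $(h_a/g)_a$ in $\Z[S^{-1}]^r$. As $\Z[S^{-1}]$ is dense in $\R$, the solutions in $\Z[S^{-1}]^r$ are dense among the real ones. We can thus choose a solution with all $\alpha_a>0$. Let $e$ be an $S$-number that is a common denominator of the $\alpha_a$. The substitution
\[
z_a\mapsto c^{-h_a}t^{\alpha_a}\quad(a\leq r),\qquad z_a\mapsto 0\quad(a>r)
\]
defines a continuous $k$-algebra homomorphism $k[[z_1,\dotsc,z_d]]\to k[[t^{1/e}]]$ sending $t$ to $t$. It gives a point of $X$ over $k\lau{t^{1/e}}$. By Greenberg's approximation theorem \cite{Greenberg}, $X$ also has a point over $k(t^{1/e})^h\subset\Pu_S(k)$.
\end{proof}

\section{The $C_1$ conjecture for henselian fields}\label{sec:C1}

\subsection{Nondivisible value groups}

\begin{theorem}\label{thm:general}
Let $K$ be a henselian field with residue field $k$ and nondivisible value group $\Gamma$. If $P(k)$ is a singleton $\{p\}$, assume that $k$ is a $\chi_p$-field. Then conditions \textup{(a)}, \textup{(b)}, and \textup{(c)} of Theorem~\ref{thm:main} are equivalent.
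\end{theorem}

\begin{proof}
We have (b) $\Rightarrow$ (a) by \cite[Corollary 1.5]{HX} and (a) $\Rightarrow$ (c) by Proposition~\ref{prop:necessary}. Assume (c).

For $\ell\in P(\Gamma)$, let $\Delta_\ell$ be the union of the $\ell$-divisible convex subgroups of $\Gamma$. The convex subgroups form a chain, so $\Delta_\ell$ is the largest $\ell$-divisible one. Since $r_\ell(\Gamma)=1$, Lemma~\ref{lem:coarsening} shows that, for every convex subgroup $\Delta'$,
\begin{equation}\label{eqn:levels}
\ell\in P(\Delta')\iff\Delta'\supsetneq\Delta_\ell,\qquad \ell\in P(\Gamma/\Delta')\iff\Delta'\subset\Delta_\ell.
\end{equation}
Condition (c2), applied to $\Delta_\ell$, implies that at most one prime $q\in P(\Gamma)$ satisfies $\Delta_q\subsetneq\Delta_\ell$. Hence the subgroups $\Delta_\ell$ take at most two values. Let $\Delta$ be the largest, and let $F=K_\Delta$. By \eqref{eqn:levels}, the group $\Gamma/\Delta$ is regular and $r(\Gamma/\Delta)=1$. By (c2), the set $P(F)=P(k)\cup P(\Delta)$ has at most one element.

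If $P(F)=\emptyset$, then $F$ is algebraically closed. By Lemma~\ref{lem:regular}(2), $K$ is elementarily equivalent to a field of transcendence degree $1$ over $F$. Such a field is a filtered union of function fields of curves, so it is geometrically $C_1$ by the theorem of Graber, Harris, and Starr \cite{GHS}. Lemma~\ref{lem:elementary} gives (b).

Suppose now that $P(F)=\{p\}$. We claim that $F$ is a $\chi_p$-field. By (c1), there are two possibilities.
\begin{itemize}
\item $P(k)=\{p\}$ and $\Delta$ is divisible. Then $k$ is a $\chi_p$-field by assumption. Either $F=k$, or Lemma~\ref{lem:regular}(1) gives $F\equiv\Pu_S(k)$ with $S$ the set of all primes. In the latter case Proposition~\ref{prop:puiseux}(2) applies.
\item $k$ is algebraically closed and $P(\Delta)=\{p\}$. Then $\Delta_p$ is divisible, so $K_{\Delta_p}$ is algebraically closed. By \eqref{eqn:levels}, the group $\Delta/\Delta_p$ is regular, with $r_p=1$ and $r_\ell=0$ for $\ell\neq p$. Lemma~\ref{lem:regular}(1) gives $F\equiv\Pu_S(K_{\Delta_p})$ with $S$ the set of primes other than $p$, and Example~\ref{ex:ELW} applies.
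\end{itemize}
This proves the claim.

In both cases $p\notin P(\Gamma/\Delta)$, by (c1). Hence $K\equiv\Pu_T(F)$ for a set of primes $T$ containing $p$, by Lemma~\ref{lem:regular}(1). Proposition~\ref{prop:puiseux}(1) and Lemma~\ref{lem:elementary} now show that every $\sO$-acyclic $K$-variety has a rational point. In particular, (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma$ is not divisible, apply Theorem~\ref{thm:general} and Example~\ref{ex:PAC}. If $\Gamma$ is divisible, all three conditions hold. Indeed, (c) is trivial, (b) follows from \cite[Theorem 1.1.1]{Kartas} because $k$ is geometrically $C_1$, and (a) follows from (b).
\end{proof}

\begin{remark}
Some hypothesis on $k$ is needed for (c) $\Rightarrow$ (a), even in cohomological dimension $1$. Colliot-Th\'el\`ene and Madore constructed a field of cohomological dimension $1$ with a cubic surface all of whose closed points have degree divisible by $3$ \cite{CTM}. Let $k$ be the fixed field of a Sylow $3$-subgroup of its absolute Galois group. Then $\Pu_{\{3\}}(k)$ satisfies (c), but it is not $C_1$ by Lemma~\ref{lem:nu}(3).
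\end{remark}

\subsection{Applications}

\begin{corollary}\label{cor:transfer}
Let $K$ be a henselian field with residue field $k$. If $P(k)=\{p\}$, assume that $k$ is a $\chi_p$-field. If the $C_1$ conjecture holds for $k$, then it holds for $K$. In particular, it holds for every Hahn series field $\C\lau{t^\Gamma}$ and every algebraic extension of $\C\lau{t_1}\dotsb\lau{t_n}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:general}, we may assume that the value group is divisible. If $K$ is $C_1$, so is $k$ by Lemma~\ref{lem:nu}(3). Then $k$ is geometrically $C_1$, and so is $K$ by \cite[Theorem 1.1.1]{Kartas}.
\end{proof}

A form of degree $d$ in $d+1$ variables over $\Q_q$ has a nontrivial zero in an unramified extension \cite{Lang}, and also in a totally ramified extension \cite{Kartas}. For large $q$, the two kinds of extensions can be mixed.

\begin{corollary}\label{cor:padic}
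Let $p$ be a prime and $d\geq 1$. For all but finitely many primes $q$, every form of degree $d$ in $d+1$ variables over $\Q_q$ has a nontrivial zero in a finite extension whose ramification index is a power of $p$ and whose residue degree is prime to $p$.
\end{corollary}

\begin{proof}
Let $E_q$ be generated over $\Q_q$ by the unramified extensions of degree prime to $p$ and by a compatible system of $p$-power roots of $q$. Its value group is $\Z[1/p]$. Its residue field $k_q$ satisfies $P(k_q)=\{p\}$, and it is PAC, being an infinite algebraic extension of $\F_q$ \cite[Corollary 11.2.4]{FJ}.

A nonprincipal ultraproduct $E$ of the fields $E_q$ is therefore henselian, with a PAC residue field $k$ of characteristic zero such that $P(k)=\{p\}$. Moreover $E\equiv\Pu_{\{p\}}(k)$, which is $C_1$ by Theorem~\ref{thm:main}. As this holds for every nonprincipal ultrafilter, \L o\'s's theorem gives $\nu_{E_q}(d)\leq d$ for almost all $q$.
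\end{proof}

\section{Finiteness of the Diophantine dimension}\label{sec:finite}

Following Gambardella and Kartas, we call a field $k$ \emph{stably $C_i$} if every henselian field with residue field $k$ and divisible value group is $C_i$. They prove that an extension of transcendence degree $j$ of a stably $C_i$ field is stably $C_{i+j}$ (part (1) of the first theorem in \cite{GK}).

We add three observations. First, the property is invariant under elementary equivalence, by the Ax--Kochen--Ershov theorem. Second, it passes from $k$ to any henselian field with residue field $k$ and divisible value group, by composing valuations. Third, a $C_i$ field $k$ is stably $C_{i+1}$. Indeed, by Lemma~\ref{lem:regular}(1) it suffices to consider $\Pu_S(k)$ with $S$ the set of all primes, and this field is $C_{i+1}$ because it has transcendence degree $1$ over $k$ \cite{Lang,Nagata}.

\begin{lemma}\label{lem:chain}
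If $\rho(\Gamma)$ is finite, then $\Gamma$ has a finite chain of convex subgroups from $0$ to $\Gamma$ with regular successive quotients.
\end{lemma}

\begin{proof}
A chain has at most $\rho(\Gamma)$ nondivisible quotients. Choose one with as many as possible. Let $Q$ be a nondivisible quotient and $D\subset Q$ its largest divisible convex subgroup. A convex subgroup $D'\supsetneq D$ is not divisible, so $Q/D'$ is divisible by the choice of the chain. Hence $Q/D$ is regular. Since divisible groups are regular, it suffices to refine the chain by these subgroups $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We have $\dd(k)\leq\dd(K)$ by Lemma~\ref{lem:nu}(3). Given a chain $0=\Delta_0\subset\dotsb\subset\Delta_m=\Gamma$, apply Proposition~\ref{prop:sigma} to each $K_{\Delta_j}$, with residue field $K_{\Delta_{j-1}}$. This gives
\[
2\dd(K)\geq\sigma(K)\geq\sum_{j=1}^mr(\Delta_j/\Delta_{j-1}),
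\]
and proves the lower bound.

For the upper bound, assume that $\rho(\Gamma)$ is finite and that $k$ is stably $C_i$. Take a chain as in Lemma~\ref{lem:chain}, and set $i_0=i$ and $i_j=i_{j-1}+r(\Delta_j/\Delta_{j-1})$. We show by induction that $K_{\Delta_j}$ is stably $C_{i_j}$. If $\Delta_j/\Delta_{j-1}$ is divisible, this is the second observation above. Otherwise, Lemma~\ref{lem:regular}(2) shows that $K_{\Delta_j}$ is elementarily equivalent to an extension of $K_{\Delta_{j-1}}$ of transcendence degree $r(\Delta_j/\Delta_{j-1})$, and the theorem of Gambardella and Kartas applies. Hence $\dd(K)\leq i+\rho(\Gamma)$.

We can always take $i=\dd(k)+1$. If $k$ is algebraically closed, we can take $i=0$ by Lemma~\ref{lem:coarsening}. If $k$ is any other PAC field, then $\dd(k)\geq 1$, and we can take $i=1$ by Theorem~\ref{thm:main}.
\end{proof}

\section*{Table of notation}

\noindent\begin{tabular}{ll}
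$\dd(F)$ & least integer $i$ such that $F$ is $C_i$\\
$\nu_F(d)$ & supremum of the numbers of variables of anisotropic forms of degree $d$\\
$P(F)$ & primes dividing the degree of a finite extension of $F$\\
$r_\ell(\Gamma)$, $r(\Gamma)$ & $\dim_{\F_\ell}\Gamma/\ell\Gamma$, and its supremum over $\ell$\\
$P(\Gamma)$ & primes $\ell$ with $r_\ell(\Gamma)\neq 0$\\
$\rho(\Gamma)$ & supremum of $\sum_jr(\Delta_j/\Delta_{j-1})$ over finite convex chains\\
$K_\Delta$ & residue field of the coarsening with value group $\Gamma/\Delta$\\
$\Pu_S(k)$ & algebraic Puiseux series over $k$ with exponents in $\Z[S^{-1}]$
\end{tabular}

\end{document}
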